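\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\HUN}{\mathbf{(H_1)}}
\newcommand{\HDEUX}{\mathbf{(H_2)}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kC}{\mathfrak{C}}
\newcommand{\kK}{\mathfrak{K}}
\newcommand{\LK}{\mathfrak{L}_K}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of concentration for the stationary solution of a stochastic differential equation driven by a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the concentration inequality of Bertin, Klutchnikoff, Panloup and Varvenne for a discretely observed stationary fractional SDE, with an explicit constant that depends neither on the Hurst parameter nor on the dimension. We also recall how it yields their results on the adaptive estimation of the stationary density.
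\end{abstract}

\medskip
\noindent\textit{AMS classification (2020)}: 60G22, 60H10, 60E15, 62M09.

\section{Introduction}\label{sec:introduction}

Let $X$ be a stationary $\R^d$-valued solution of
\begin{equation}\label{eq:sde}
  X_t=X_0+\int_0^t b(X_s)\,ds+\sigma B_t,\qquad t\ge0,
\end{equation}
where the drift $b$ is Lipschitz and contractive, $\sigma$ is a $d\times d$ matrix and $B$ is a fractional Brownian motion (fBm) of Hurst parameter $H\in(0,1)$. The process is sampled at the times $t_k=k\Delta_n$, $1\le k\le n$. \citet[Theorem~1]{BKPV} proved that every $1$-Lipschitz function of the sample, for the $\ell^1$ distance, is sub-Gaussian with a variance factor of order $n^{a_H}\Delta_n^{-\beta_H}$, where
\[
  a_H=\max(2H,1)\qquad\text{and}\qquad \beta_H=2-a_H .
\]
Their oracle inequality and adaptive rates for the stationary density rest on this theorem, and so does the study of projection estimators by \citet{Marie}.

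For $H=1/2$, long-time bounds of this kind go back to \citet{DGW}. For $H>1/2$, \citet{Saussereau} obtained them for continuous observations through a Girsanov coupling. \citet{Riedel} treated general Gaussian noises by showing that the solution is a Lipschitz function of the noise in the Cameron--Martin directions. As \citet{Varvenne} explains, Riedel's results do not give long-time concentration, and attempts to adapt Saussereau's method to discrete observations gave constants that were too large. She therefore used a martingale decomposition, which settles the case of a deterministic starting point for every $H$. The proof of \citet{BKPV} follows that route. It is based on the Mandelbrot--Van Ness representation and on moment bounds for the martingale increments, and it requires a separate study of the infinite past of the noise and of the moments of the invariant distribution. The more recent work of \citet{ANPS} also relies on a martingale decomposition. It gives bounds in terms of the supremum norm, and faster estimation rates, which we do not address.

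The purpose of this note is to show that the Lipschitz approach does give the full theorem, by means of two elementary estimates. The first says that perturbing the noise by a continuous path $g$ moves the solution at time $t$ by at most an exponentially weighted average, over the lag $r$, of the increments $|g_t-g_{t-r}|$. The second bounds the sum of these increments over the sampling times, at a fixed lag, using only the covariance of $B$. Both are unaffected by a shift of the sampling times, so the stationary regime is reached by letting the shift go to infinity. We need no stochastic calculus, no integral representation of $B$ and no information on the law of $X_0$.

Several ingredients are borrowed. Transferring Gaussian concentration through the solution map, and approximating the noise along an orthonormal basis, is the scheme of \citet{Riedel}; see also \citet[Lemma~2.1]{DGW}. Lemma~\ref{lem:gauss} and its proof are due to Maurey and Pisier \citep{Pisier}. The duality argument and the use of negative correlations in Lemma~\ref{lem:cov} come from the study of the variation of Cameron--Martin paths and of covariances \citep{FV10,FV11,FGGR}. Subtracting an additive noise to obtain an ordinary differential equation is classical. Our contribution is to center this subtraction at the observation time (Lemma~\ref{lem:path}) and to combine it with a bound at fixed lag.

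Section~\ref{sec:model} contains the assumptions and the concentration inequality, and Section~\ref{sec:estim} states its statistical consequences. The inequality is proved in Section~\ref{sec:proofs1}, which can be read directly after Section~\ref{sec:model}. The statistical results are derived in Section~\ref{sec:proofs2}.

\section{Model and concentration bounds}\label{sec:model}

\subsection{Model}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the associated operator norm. The coordinates $B^1,\dots,B^d$ of $B$ are independent continuous centered Gaussian processes with $B^i_0=0$ and $\e(B^i_t-B^i_s)^2=|t-s|^{2H}$. Throughout, there are constants $\alpha,L>0$ such that, for all $x,y\in\R^d$,

\medskip
\noindent$\HUN$\quad $\langle b(x)-b(y),x-y\rangle\le-\alpha|x-y|^2$,

\smallskip
\noindent$\HDEUX$\quad $|b(x)-b(y)|\le L|x-y|$.

\medskip
\noindent These conditions force $\alpha\le L$. By $\HDEUX$, equation~\eqref{eq:sde} has a unique continuous solution for every starting point and every continuous path of the noise. We call a solution \emph{stationary} if the law of $(X_{\tau+t})_{t\ge0}$ does not depend on $\tau\ge0$. This covers the solutions considered by \citet{BKPV}, which start from an invariant distribution in the sense of \citet{Hairer}. Nothing else is assumed about the joint law of $X_0$ and $B$, and $\sigma$ need not be invertible.

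\subsection{Concentration inequalities in the stationary regime}

For $F:(\R^d)^n\to\R$, let $\|F\|_\Lip$ be the Lipschitz constant of $F$ for the distance $d_n(x,y)=\sum_{k=1}^n|x_k-y_k|$, and let $F_X=F(X_{t_1},\dots,X_{t_n})$. Set
\[
  v_n=\max\bigl\{n,\;n^{a_H}\Delta_n^{-\beta_H}\bigr\}
\]
and
\[
  \kappa=L\|\sigma\|\int_0^\infty e^{-\alpha r}(1+r)^2\,dr
  =L\|\sigma\|\Bigl(\frac1\alpha+\frac2{\alpha^2}+\frac2{\alpha^3}\Bigr).
\]

\begin{Theorem}\label{thm:main}
Assume $\HUN$ and $\HDEUX$, let $H\in(0,1)$ and let $X$ be a stationary solution of~\eqref{eq:sde}. Let $n\ge1$ and $\Delta_n>0$ satisfy $n\Delta_n\ge1$. For every Lipschitz function $F$, the variable $F_X$ is integrable and
\begin{equation}\label{eq:main}
  \e\exp\bigl(\lambda(F_X-\e F_X)\bigr)\le\exp\bigl(8\kappa^2\|F\|_\Lip^2\,\lambda^2v_n\bigr),\qquad\lambda\in\R.
\end{equation}
\end{Theorem}

In \citet{BKPV} the sequence $(\Delta_n)$ is non-increasing. Under this standing assumption we obtain their Theorem~1 and Corollary~1.

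\begin{Corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, suppose that $\Delta_n\le\Delta_1$ and put $\kC=8\kappa^2\max(1,\Delta_1)$. Then, for all $\lambda\in\R$ and $u>0$,
\begin{align}
  \e\exp\bigl(\lambda(F_X-\e F_X)\bigr)&\le\exp\bigl(\kC\|F\|_\Lip^2\lambda^2n^{a_H}\Delta_n^{-\beta_H}\bigr),\label{eq:laplace}\\
  \p(F_X-\e F_X>u)&\le\exp\Bigl(-\frac{u^2}{4\kC\|F\|_\Lip^2n^{a_H}\Delta_n^{-\beta_H}}\Bigr).\label{eq:tail}
\end{align}
In particular, for every Lipschitz function $\psi:\R^d\to\R$,
\begin{equation}\label{eq:average}
  \p\Bigl(\frac1n\sum_{k=1}^n\psi(X_{t_k})-\e\psi(X_0)>u\Bigr)
  \le\exp\Bigl(-\frac{u^2(n\Delta_n)^{\beta_H}}{4\kC\|\psi\|_\Lip^2}\Bigr).
\end{equation}
\end{Corollary}

\begin{proof}
Since $n\Delta_n\ge1$ and $a_H\ge1$,
\begin{equation}\label{eq:compare}
  n\Delta_n^{-1}\le n\Delta_n^{-1}(n\Delta_n)^{a_H-1}=n^{a_H}\Delta_n^{-\beta_H}.
\end{equation}
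Hence $v_n\le\max(1,\Delta_n)\,n^{a_H}\Delta_n^{-\beta_H}$, which gives~\eqref{eq:laplace}. Markov's inequality, optimized in $\lambda$, gives~\eqref{eq:tail}. For~\eqref{eq:average}, take $F(x)=\frac1n\sum_k\psi(x_k)$.
\end{proof}

\begin{Remark}
$\rhd$ The constant $\kC$ is locally bounded in $(L,\alpha,\|\sigma\|)$, as in \citet{BKPV}. It does not involve $H$, $d$ or $b(0)$.

\noindent$\rhd$ The original statement does not display a dependence on $\Delta_1$, but the term $n$ in $v_n$ cannot be dropped. Indeed, let $\sigma\ne0$. Then $X_0$ is not a constant $c$, since otherwise $\sigma B_t=-t\,b(c)$. So $\rho=\Var(X^i_0)>0$ for some $i$. The average of $\Var(\sum_k\epsilon_kX^i_{t_k})$ over all signs $\epsilon_k=\pm1$ equals $n\rho$, so some $1$-Lipschitz $F$ has $\Var F_X\ge n\rho$. Letting $\lambda\downarrow0$, we see that~\eqref{eq:laplace} can hold for all $F$, with a given constant $\kC$, only if $n\rho\le2\kC n^{a_H}\Delta_n^{-\beta_H}$. In that case $v_n$ is of order $n^{a_H}\Delta_n^{-\beta_H}$. Thus, up to the value of the constant, Theorem~\ref{thm:main} gives~\eqref{eq:laplace} in every sampling regime in which it is true.
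\end{Remark}

\section{Estimation procedure and results}\label{sec:estim}

The procedure and the results of this section are those of \citet[Theorems~2--4]{BKPV}, up to the explicit constants. We keep the assumptions of Corollary~\ref{cor:main} and suppose that $X_0$ has a continuous density $f$. Fix $x_0\in\R^d$ and $p\ge1$, and let $R_n(\tilde f,f)=(\e|\tilde f(x_0)-f(x_0)|^p)^{1/p}$. We write $N=(n\Delta_n)^{\beta_H}$ and assume that $N\ge e$.

\subsection{Kernel estimators and bandwidth selection}

Let $K:\R\to\R$ be Lipschitz and supported in $[-1,1]$, with $\int K=1$ and $\int u^jK(u)\,du=0$ for $1\le j\le M$. For $h\in(0,1]^d$, put
\[
  K_h(u)=\prod_{i=1}^d\frac{K(u_i/h_i)}{h_i},\qquad
  \hat f_h(x_0)=\frac1n\sum_{k=1}^nK_h(x_0-X_{t_k}),
\]
and $V_h=(\min_ih_i)\prod_ih_i$. With $\LK=\|K\|_\Lip\max(1,\|K\|_\infty)^{d-1}$, we have $\|K_h\|_\Lip\le\sqrt d\,\LK/V_h$. Given a parameter $\kK>0$, define
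\[
  \varphi_n(h)=\frac{2\sqrt d\,\LK}{V_h\sqrt N},\qquad
  M_n(h)=\varphi_n(h)\sqrt{\kK p\,|\log V_h|}.
\]
Let $\cH$ be the set of $h\in\{1,e^{-1},e^{-2},\dots\}^d$ such that $V_h\ge N^{-1/2}$. It is finite, nonempty and stable under the coordinatewise maximum $\vee$. Following \citet{GL}, let
\[
  A_n(h)=\max_{\eta\in\cH}\bigl\{|\hat f_{h\vee\eta}(x_0)-\hat f_\eta(x_0)|-M_n(\eta)-M_n(h\vee\eta)\bigr\}_+,
\]
let $\hat h$ minimize $A_n+M_n$ over $\cH$, and set $\hat f(x_0)=\hat f_{\hat h}(x_0)$.

\subsection{Oracle inequality and rates}

Set $\Lambda_2=2\sqrt{d\kC}\,\LK\,(p\Gamma(p/2))^{1/p}$ and $E_h=\max_{\eta\in\cH}|\e\hat f_{h\vee\eta}(x_0)-\e\hat f_\eta(x_0)|$.

\begin{Theorem}\label{thm:oracle}
If $\kK>\kC$ then, with $\theta=p(\kK/\kC-1)$,
\[
  R_n(\hat f,f)\le\min_{h\in\cH}\bigl\{R_n(\hat f_h,f)+4M_n(h)+2E_h\bigr\}
  +\frac{4\Lambda_2}{(1-e^{-\theta})^{d/p}\sqrt N}.
\]
\end{Theorem}

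For $\mathbf s,\mathbf L\in(0,\infty)^d$, let $m_i$ be the largest integer strictly less than $s_i$. The H\"older ball $\Sigma_d(\mathbf s,\mathbf L)$ consists of the functions $f$ such that, for each $i$, the derivatives $\partial_i^jf$, $0\le j\le m_i$, are bounded by $L_i$, and $\partial_i^{m_i}f$ is $(s_i-m_i)$-H\"older in the $i$-th variable with constant $L_i$. Define $\gamma\in(0,1/2)$ and $\Lambda_1$ by
\[
  \frac1{2\gamma}=1+\frac1{\min_is_i}+\sum_{i=1}^d\frac1{s_i},\qquad
  \Lambda_1=\|K\|_{L^1}^d\sum_{i=1}^dL_i .
\]

\begin{Theorem}\label{thm:rates}
Let $f\in\Sigma_d(\mathbf s,\mathbf L)$ with $\mathbf s\in(0,M+1]^d$.
\begin{itemize}
\item[$(i)$] The bandwidth $h_i=N^{-\gamma/s_i}$ gives $R_n(\hat f_h,f)\le(\Lambda_1+\Lambda_2)N^{-\gamma}$.
\item[$(ii)$] If $\kK>\kC$, then $R_n(\hat f,f)\le C(N^{-1}\log N)^{\gamma}$, where $C$ depends only on $K$, $M$, $d$, $p$, $\mathbf L$, $\kC$ and $\kK$.
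\end{itemize}
\end{Theorem}

\section{Proof of the concentration inequality}\label{sec:proofs1}

\subsection{Sketch of proof and a Gaussian lemma}

Parts 1 and 2 below show that a Lipschitz function of the sampled solution is a Lipschitz function of the Gaussian coordinates of $B$, with a constant of order $\sqrt{v_n}$. We then apply Gaussian concentration in finite dimension and pass to the limit, first in the dimension and then in the time shift. So as not to follow expectations along these limits, we work with
\[
  \Psi_\lambda(Z)=\e[e^{\lambda Z}]\,\e[e^{-\lambda Z}]\in(0,\infty].
\]
By Fatou's lemma, applied to each factor,
\begin{equation}\label{eq:fatou}
  Z_m\to Z\text{ in law}\quad\Longrightarrow\quad\Psi_\lambda(Z)\le\liminf_m\Psi_\lambda(Z_m).
\end{equation}

\begin{Lemma}[Maurey--Pisier]\label{lem:gauss}
If $G$ is a standard Gaussian vector in $\R^m$ and $\Theta:\R^m\to\R$ is $\ell$-Lipschitz for the Euclidean norm, then $\Psi_\lambda(\Theta(G))\le\exp(\pi^2\lambda^2\ell^2/8)$.
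\end{Lemma}

\begin{proof}
By mollification and~\eqref{eq:fatou}, we may assume that $\Theta$ is smooth. Let $G'$ be an independent copy of $G$ and $G_u=G\sin u+G'\cos u$. For each $u$, the derivative $\dot G_u$ is a standard Gaussian vector independent of $G_u$. Since $\Theta(G)-\Theta(G')=\int_0^{\pi/2}\langle\nabla\Theta(G_u),\dot G_u\rangle\,du$, Jensen's inequality gives
\[
  \Psi_\lambda(\Theta(G))=\e\,e^{\lambda(\Theta(G)-\Theta(G'))}
  \le\frac2\pi\int_0^{\pi/2}\e\,e^{\frac{\pi\lambda}2\langle\nabla\Theta(G_u),\dot G_u\rangle}\,du
  \le e^{\pi^2\lambda^2\ell^2/8}.\qedhere
\]
\end{proof}

\subsection{Part 1: dependence on the noise}

\begin{Lemma}\label{lem:path}
Let $w,\tilde w:[0,\infty)\to\R^d$ be continuous and vanish at $0$, and let
\[
  y_t=y_0+\int_0^tb(y_s)\,ds+\sigma w_t,\qquad
  \tilde y_t=\tilde y_0+\int_0^tb(\tilde y_s)\,ds+\sigma\tilde w_t .
\]
Then, with $g=w-\tilde w$, for every $t\ge0$,
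\[
  |y_t-\tilde y_t|\le e^{-\alpha t}|y_0-\tilde y_0|
  +L\|\sigma\|\int_0^\infty e^{-\alpha r}\,|g_t-g_{(t-r)_+}|\,dr .
\]
\end{Lemma}

\begin{proof}
Fix $t$ and set, for $0\le s\le t$,
\[
  z_s=y_s-\tilde y_s+\sigma(g_t-g_s).
\]
Then $z_t=y_t-\tilde y_t$, and $z$ is of class $\mathcal C^1$ with $\dot z_s=b(y_s)-b(\tilde y_s)$. By $\HUN$ and $\HDEUX$,
\begin{align*}
  \langle z_s,\dot z_s\rangle
  &=\langle z_s,b(\tilde y_s+z_s)-b(\tilde y_s)\rangle+\langle z_s,b(y_s)-b(\tilde y_s+z_s)\rangle\\
  &\le-\alpha|z_s|^2+L\|\sigma\|\,|z_s|\,|g_t-g_s| .
\end{align*}
Hence the Lipschitz function $|z|$ satisfies $\frac{d}{ds}|z_s|\le-\alpha|z_s|+L\|\sigma\||g_t-g_s|$ almost everywhere. (At an interior zero of $z$, the derivative of $|z|$ vanishes whenever it exists.) Multiplying by $e^{\alpha s}$ and integrating, we get
\[
  |z_t|\le e^{-\alpha t}\bigl(|y_0-\tilde y_0|+\|\sigma\||g_t|\bigr)
  +L\|\sigma\|\int_0^te^{-\alpha r}|g_t-g_{t-r}|\,dr .
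\]
Finally, $e^{-\alpha t}|g_t|\le L\int_t^\infty e^{-\alpha r}|g_t-g_0|\,dr$, because $\alpha\le L$ and $g_0=0$.
\end{proof}

\subsection{Part 2: increments at a fixed lag}

\begin{Lemma}\label{lem:cov}
Let $\xi$ be a square-integrable real random variable and $g_t=\e[\xi B_t]$. Suppose that $n\Delta_n\ge1$, let $\tau\ge0$ and put $\tau_k=\tau+t_k$. Then, for every $r>0$,
\[
  \sum_{k=1}^n|g_{\tau_k}-g_{(\tau_k-r)_+}|\le(1+r)^2\sqrt{6v_n}\;\|\xi\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
Let $D_k$ be the increment of $B$ over $I_k=[(\tau_k-r)_+,\tau_k]$, and let $c_{jk}=\e[D_j^1D_k^1]$. The sum to be bounded is $\sum_k|\e[\xi D_k]|$. For suitable unit vectors $e_k\in\R^d$, the Cauchy--Schwarz inequality gives
\[
  \sum_k|\e[\xi D_k]|=\e\Bigl[\xi\sum_k\langle e_k,D_k\rangle\Bigr]
  \le\|\xi\|_{L^2}\Bigl(\sum_{j,k}\langle e_j,e_k\rangle c_{jk}\Bigr)^{1/2}.
\]
Write $c^+=\max(c,0)$. Since $|c|=2c^+-c$ and $\sum_{j,k}c_{jk}=\Var(\sum_kD_k^1)\ge0$,
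\[
  \sum_{j,k}\langle e_j,e_k\rangle c_{jk}\le\sum_{j,k}|c_{jk}|\le2\sum_{j,k}c_{jk}^+ .
\]
It is therefore enough to prove that $\sum_{j,k}c_{jk}^+\le3(1+r)^4v_n$. Let $q=\lceil r/\Delta_n\rceil$.

\smallskip
$\rhd$ \emph{Pairs with $|j-k|\le q$.} By~\eqref{eq:compare}, their number is at most
\[
  n(2q+1)\le3n+2rn\Delta_n^{-1}\le(3+2r)v_n,
\]
and each of them satisfies $c_{jk}^+\le r^{2H}\le(1+r)^2$ by the Cauchy--Schwarz inequality.

\smallskip
$\rhd$ \emph{Pairs with $|j-k|=q+m$, $m\ge1$.} The intervals $I_j$ and $I_k$ are at distance at least $m\Delta_n$. Off the diagonal, the covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$ has mixed derivative $H(2H-1)|t-s|^{2H-2}$, so
\[
  c_{jk}=H(2H-1)\int_{I_j}\int_{I_k}|t-s|^{2H-2}\,ds\,dt .
\]
If $H\le1/2$, then $c_{jk}^+=0$. If $H>1/2$, these pairs contribute at most
\[
  2n\sum_{m=1}^n(2H-1)\,r^2(m\Delta_n)^{2H-2}\le2r^2n^{2H}\Delta_n^{2H-2}\le2r^2v_n,
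\]
where we used $\sum_{m=1}^nm^{2H-2}\le\int_0^nu^{2H-2}\,du$.

\smallskip
The result follows, since $(3+2r)(1+r)^2+2r^2\le3(1+r)^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a continuous path $w$ with $w_0=0$, let $y(w)$ be the solution of $y_t=\int_0^tb(y_s)\,ds+\sigma w_t$. Fix $\tau\ge0$ and set
\[
  \Phi_\tau(w)=F\bigl(y_{\tau+t_1}(w),\dots,y_{\tau+t_n}(w)\bigr),\qquad
  \ell=\kappa\sqrt{6v_n}\,\|F\|_\Lip .
\]
By Lemma~\ref{lem:path}, with $g=w-\tilde w$ and $\tau_k=\tau+t_k$,
\begin{equation}\label{eq:Phi}
  |\Phi_\tau(w)-\Phi_\tau(\tilde w)|\le L\|\sigma\|\|F\|_\Lip\int_0^\infty e^{-\alpha r}\sum_{k=1}^n|g_{\tau_k}-g_{(\tau_k-r)_+}|\,dr .
\end{equation}

\paragraph{Step 1. Finitely many Gaussian coordinates.}
The closed linear span in $L^2(\p)$ of the variables $B_t^i$, $t\ge0$, $1\le i\le d$, is separable. Let $(\xi_j)_{j\ge1}$ be an orthonormal basis of it. The $\xi_j$ are independent standard Gaussian variables, and the paths $g^j_t=\e[\xi_jB_t]$ are continuous and vanish at $0$. Define
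\[
  \Theta(a)=\Phi_\tau\Bigl(\sum_{j=1}^ma_jg^j\Bigr),\qquad a\in\R^m .
\]
For $a,a'\in\R^m$ we have $\sum_j(a_j-a'_j)g^j_t=\e[\xi B_t]$, where $\xi=\sum_j(a_j-a_j')\xi_j$ satisfies $\|\xi\|_{L^2}=|a-a'|$. By~\eqref{eq:Phi} and Lemma~\ref{lem:cov}, $\Theta$ is thus $\ell$-Lipschitz. With $B^{(m)}=\sum_{j\le m}\xi_jg^j$, Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:Psi}
  \Psi_\lambda(Z)\le\exp(\pi^2\lambda^2\ell^2/8),\qquad\lambda\in\R,
\end{equation}
for $Z=\Phi_\tau(B^{(m)})$.

\paragraph{Step 2. The limit $m\to\infty$.}
Coordinate by coordinate, $B_t^{(m)}$ is the orthogonal projection of $B_t$ on the span of $\xi_1,\dots,\xi_m$. So $\e|B_t-B^{(m)}_t|$ is at most $\sqrt d\,t^H$ and tends to $0$ for each $t$. Taking expectations in~\eqref{eq:Phi} and using dominated convergence, we find that $\e|\Phi_\tau(B)-\Phi_\tau(B^{(m)})|\to0$. By~\eqref{eq:fatou}, inequality~\eqref{eq:Psi} holds for $Z=\Phi_\tau(B)$.

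\paragraph{Step 3. The limit $\tau\to\infty$.}
Lemma~\ref{lem:path} with $w=\tilde w=B$ gives $|X_t-y_t(B)|\le e^{-\alpha t}|X_0|$. Hence, almost surely,
\[
  \Phi_\tau(B)-F(X_{\tau+t_1},\dots,X_{\tau+t_n})\longrightarrow0\qquad\text{as }\tau\to\infty .
\]
By stationarity, the second term has the law of $F_X$ for every $\tau$, so $\Phi_\tau(B)\to F_X$ in law. As $\ell$ does not depend on $\tau$, \eqref{eq:fatou} shows that~\eqref{eq:Psi} holds for $Z=F_X$.

In particular $\e e^{F_X}$ and $\e e^{-F_X}$ are finite, so $F_X$ is integrable. Jensen's inequality gives $e^{-\lambda\e F_X}\le\e e^{-\lambda F_X}$, and therefore
\[
  \e\exp\bigl(\lambda(F_X-\e F_X)\bigr)\le\Psi_\lambda(F_X)
  \le\exp\Bigl(\frac{3\pi^2}4\kappa^2\|F\|_\Lip^2\lambda^2v_n\Bigr).
\]
Since $3\pi^2/4<8$, this proves~\eqref{eq:main}.\qed

\section{Proofs of the statistical results}\label{sec:proofs2}

For completeness, we give a condensed version of the arguments of \citet{GL} and \citet{BKPV}; no novelty is claimed here. All estimators are evaluated at $x_0$. Let $\zeta_h=|\hat f_h-\e\hat f_h|$. Applying~\eqref{eq:average} to $\pm K_h(x_0-\cdot)$ gives $\p(\zeta_h>u)\le2\exp(-u^2/(\kC\varphi_n(h)^2))$. For $z\ge0$, using $(u+z)^2\ge u^2+z^2$, we deduce that
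\begin{equation}\label{eq:moment}
  \e\{\zeta_h-z\}_+^p=\int_0^\infty pu^{p-1}\p(\zeta_h>u+z)\,du
  \le\Bigl(\frac{\Lambda_2}{V_h\sqrt N}\Bigr)^pe^{-z^2/(\kC\varphi_n(h)^2)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:oracle}}

Let $h\in\cH$. Since $M_n(h)$ is a decreasing function of $V_h\in(0,1]$, we have $M_n(h\vee\hat h)\le M_n(h)$. The definitions of $A_n$ and $\hat h$ then give
\begin{align*}
  |\hat f_{\hat h}-\hat f_h|
  &\le|\hat f_{h\vee\hat h}-\hat f_{\hat h}|+|\hat f_{h\vee\hat h}-\hat f_h|\\
  &\le A_n(h)+3M_n(h)+A_n(\hat h)+M_n(\hat h)\le2A_n(h)+4M_n(h).
\end{align*}
As $\cH$ is stable under $\vee$, we have $A_n(h)\le E_h+2S$, where $S=\max_{\eta\in\cH}\{\zeta_\eta-M_n(\eta)\}_+$. By~\eqref{eq:moment} and the bound $V_\eta\le\prod_i\eta_i$,
\[
  \e S^p\le\Lambda_2^pN^{-p/2}\sum_{\eta\in\cH}V_\eta^{\theta}\le\Lambda_2^pN^{-p/2}(1-e^{-\theta})^{-d}.
\]
Minkowski's inequality concludes the proof.\qed

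\subsection{Proof of Theorem~\ref{thm:rates}}

\paragraph{Step 1.}
For $h\in[0,1]^d$, let
\[
  \mu(h)=\int_{\R^d}f\bigl(x_0-(h_1u_1,\dots,h_du_d)\bigr)\prod_iK(u_i)\,du .
\]
Then $\mu(0)=f(x_0)$, and $\mu(h)=\e\hat f_h$ when all the $h_i$ are positive. Expand $f$ to order $m_i\le M$ in its $i$-th variable. The terms of degree $1,\dots,m_i$ integrate to zero against $K$, and the remainder is at most $L_ih_i^{s_i}$ for $|u_i|\le1$. So replacing $h_i$ by $0$ changes $\mu(h)$ by at most $\|K\|_{L^1}^dL_ih_i^{s_i}$, whatever the other coordinates are. Moreover, $h\vee\eta$ and $\eta$ differ only in coordinates $i$ where both are at most $h_i$. Changing one coordinate at a time and using~\eqref{eq:moment} with $z=0$, we get
\begin{equation}\label{eq:risk}
  R_n(\hat f_h,f)\le\Lambda_1\max_ih_i^{s_i}+\frac{\Lambda_2}{V_h\sqrt N},\qquad
  E_h\le2\Lambda_1\max_ih_i^{s_i}.
\end{equation}

\paragraph{Step 2.}
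If $h_i=\varepsilon^{1/s_i}$ with $\varepsilon\in(0,1]$, then $V_h=\varepsilon^{1/(2\gamma)-1}$. Taking $\varepsilon=N^{-\gamma}$ in~\eqref{eq:risk} proves $(i)$.

For $(ii)$, take $\varepsilon=(N^{-1}\log N)^\gamma$, and let $h_i$ be the smallest element of $\{1,e^{-1},\dots\}$ that is at least $\varepsilon^{1/s_i}$. Then
\[
  \max_ih_i^{s_i}\le e^{M+1}\varepsilon,\qquad
  V_h\sqrt N\ge\varepsilon^{-1}\sqrt{\log N}\ge\varepsilon^{-1}\ge1 .
\]
It follows that $h\in\cH$ and $|\log V_h|\le\frac12\log N$, so that $M_n(h)\le\LK\sqrt{2dp\kK}\,\varepsilon$. By~\eqref{eq:risk}, $R_n(\hat f_h,f)+2E_h\le(5e^{M+1}\Lambda_1+\Lambda_2)\varepsilon$. Since $N^{-1/2}\le\varepsilon$, Theorem~\ref{thm:oracle} gives $(ii)$.\qed

\begin{thebibliography}{99}

\bibitem[Amorino et~al.(2024)]{ANPS}
Amorino, C., Nualart, E., Panloup, F., and Sieber, J. (2024).
Fast convergence rates for estimating the stationary density in SDEs driven by a fractional Brownian motion with semi-contractive drift.
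arXiv:2408.15904.

\bibitem[Bertin et~al.(2020)]{BKPV}
Bertin, K., Klutchnikoff, N., Panloup, F., and Varvenne, M. (2020).
Adaptive estimation of the stationary density of a stochastic differential equation driven by a fractional Brownian motion.
\emph{Stat. Inference Stoch. Process.}, 23(2):271--300. arXiv:2003.05167.

\bibitem[Djellout et~al.(2004)]{DGW}
Djellout, H., Guillin, A., and Wu, L. (2004).
Transportation cost-information inequalities and applications to random dynamical systems and diffusions.
\emph{Ann. Probab.}, 32(3B):2702--2732.

\bibitem[Friz et~al.(2016)]{FGGR}
Friz, P.~K., Gess, B., Gulisashvili, A., and Riedel, S. (2016).
The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory.
\emph{Ann. Probab.}, 44(1):684--738.

\bibitem[Friz and Victoir(2010)]{FV10}
Friz, P. and Victoir, N. (2010).
Differential equations driven by Gaussian signals.
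\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 46(2):369--413.

\bibitem[Friz and Victoir(2011)]{FV11}
Friz, P. and Victoir, N. (2011).
A note on higher dimensional $p$-variation.
\emph{Electron. J. Probab.}, 16. arXiv:1102.4587.

\bibitem[Goldenshluger and Lepski(2011)]{GL}
Goldenshluger, A. and Lepski, O. (2011).
Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality.
\emph{Ann. Statist.}, 39(3):1608--1632.

\bibitem[Hairer(2005)]{Hairer}
Hairer, M. (2005).
Ergodicity of stochastic differential equations driven by fractional Brownian motion.
\emph{Ann. Probab.}, 33(2):703--758.

\bibitem[Marie(2021)]{Marie}
Marie, N. (2021).
Projection estimators of the stationary density of a differential equation driven by the fractional Brownian motion.
arXiv:2104.01144.

\bibitem[Pisier(1986)]{Pisier}
Pisier, G. (1986).
Probabilistic methods in the geometry of Banach spaces.
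In \emph{Probability and Analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, pages 167--241. Springer.

\bibitem[Riedel(2017)]{Riedel}
Riedel, S. (2017).
Transportation--cost inequalities for diffusions driven by Gaussian processes.
\emph{Electron. J. Probab.}, 22. arXiv:1403.2585.

\bibitem[Saussereau(2012)]{Saussereau}
Saussereau, B. (2012).
Transportation inequalities for stochastic differential equations driven by a fractional Brownian motion.
\emph{Bernoulli}, 18(1):1--23.

\bibitem[Varvenne(2019)]{Varvenne}
Varvenne, M. (2019).
Concentration inequalities for stochastic differential equations with additive fractional noise.
\emph{Electron. J. Probab.}, 24:1--22.

\end{thebibliography}

\end{document}
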